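\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\load}{\operatorname{load}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{On tractability and hardness of integer multicommodity flows\\ in Eulerian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maximum weight integer multiflows in undirected Eulerian networks, including cases where the linear relaxation has no integral optimum. A terminal weight is called liftable if, up to scaling, it is the matrix of degrees of a skew-symmetric matrix of rational functions of rank at most four. We prove that the problem is solvable in randomized polynomial time for every liftable weight, by expressing the integer optimum through the degree of a determinant. This settles the demand graph $K_3+K_3$, the one case left in the complexity classification of fixed demand graphs under the Euler condition. It also solves Eulerian path packing for two disjoint cliques of arbitrary sizes. Conversely, we prove that the problem is NP-hard for a metric or a 0-1 weight whenever some six terminals have a unique maximum weight perfect matching. Hence Karzanov's condition for bounded fractionality does not imply tractability, unless NP $=$ RP.
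\end{abstract}

Keywords: multicommodity flows, edge-disjoint paths, Eulerian graphs, tight spans, tropical Pfaffians

\section{Introduction}
In this paper a \emph{network} $(G,S,c)$ consists of an undirected graph $G=(VG,EG)$, a set $S\subseteq VG$ of at least two \emph{terminals}, and a capacity $c:EG\to\ZZ_+$. It is \emph{inner Eulerian} if the total capacity at each node outside $S$ is even. An \emph{$S$-path} has two distinct terminals as its ends and may pass through other terminals. A \emph{multiflow} $f$ assigns nonnegative values to $S$-paths so that $\load(f)(e):=\sum_{P\ni e}f(P)\le c(e)$ for every edge $e$. A \emph{weight} is a symmetric function $\mu:S\times S\to\ZZ_+$ with zero diagonal. Write $\mu(P)$ for the weight of the pair of ends of $P$, and put $\val(f)=\sum_P\mu(P)f(P)$. We consider the following problem.
\begin{description}
\item[$\mu$-IMFP:] Given an inner Eulerian network, find an integer-valued multiflow $f$ of maximum $\val(f)$.
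\end{description}
The relaxation to real-valued multiflows, in any network, is called $\mu$-MFP. A simple graph $H$ on $S$, called a \emph{commodity graph}, defines the 0-1 weight $\mu_H$ that equals one exactly on its edges.

For some weights the relaxation solves the problem. Two commodities (Rothschild and Whinston~\cite{RW}) and the all-one weight (Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che}) are the classical examples. Karzanov's fractionality problem~\cite{Kar89} asks which denominators are needed in general. Hirai~\cite{Hir09,Hir14} proved that they are bounded exactly when the tight span $T_\mu$ has dimension at most two. Hirai and Koichi~\cite{HK} solved the directed version, where only two things can happen: either integral optima always exist, or the denominators are unbounded. Undirected Eulerian networks allow a third possibility, bounded denominators without integral optima. The disjoint union $K_3+K_3$ of two triangles is an example. In that range the linear program does not give the integer optimum.

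Our aim is to determine when the integer optimum can nevertheless be computed. Without the parity assumption, Hirai and Pap~\cite{HP} gave a classification extending Mader's theorem~\cite{Mad}. With it, the question has two classical forms.

The first prescribes a demand on each edge of a fixed graph $H$. Under the Euler condition this problem is NP-hard if $H$ has three disjoint edges~\cite{Vyg}. For every other $H$ except $K_3+K_3$, fractional solvability implies integral solvability, and the problem is polynomial; see \cite{Kar87} and \cite[Chapter 72]{Sch03}. For $K_3+K_3$ a $1/12$-integral solution exists whenever a fractional one does~\cite{Hir12}. To our knowledge the complexity of its integer version has remained open.

The second is the path packing problem $\mu_H$-IMFP. Karzanov's condition for bounded fractionality says that any three distinct, pairwise intersecting maximal stable sets $A,B,C$ of $H$ satisfy $A\cap B=B\cap C=A\cap C$. Ilani and Barsky observed that path packing is NP-hard when this condition fails; see~\cite{Van08}. Lomonosov~\cite{Lom} and Vanetik~\cite{Van09} record that few of the remaining cases have been solved. For $H=K_2+K_r$, Lomonosov proved a nonconstructive max-min theorem and left the algorithmic question open.

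We show that an algebraic rank governs these problems. Call $\mu$ \emph{liftable} if there are an integer $\kappa>0$ and a skew-symmetric $S\times S$ matrix $B$ over $\overline{\QQ}(\tau)$ such that
\[
\operatorname{rank}B\le4,\qquad \deg B_{st}=\kappa\,\mu(s,t)\quad(s\ne t).
\]
Such weights lie in the tropical Pfaffian variety studied by Crespo Ruiz and Santos~\cite{CS}. In Section~\ref{sec:det} we express the best way of pairing the edges at the nodes of a graph through the degree of one determinant (Theorem~\ref{thm:det}). The three pairings at a node of degree four give six points of a projective line, while the determinant has at most five distinct zeros on that line. In Section~\ref{sec:tract} we deduce that $\mu$-IMFP is solvable in randomized polynomial time for every liftable $\mu$, with capacities written in binary (Theorem~\ref{thm:main}). This includes $K_n+K_r$ with $n,r$ part of the input, and completes the classification of demand graphs (Theorem~\ref{thm:demand}). In Section~\ref{sec:hard} we prove NP-hardness when the tropical Pfaffian condition fails for a metric or a 0-1 weight (Theorem~\ref{thm:hard}). Two triangles joined by one edge form an NP-hard commodity graph that satisfies Karzanov's condition.

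The two directions meet for metrics and commodity graphs on six terminals, and for disconnected commodity graphs without isolated nodes (Theorem~\ref{thm:class}). We do not obtain a classification of all weights, a deterministic algorithm, or a min-max formula.

Random substitution in a symbolic determinant is due to Lov\'asz~\cite{Lov79}, and the encoding of weights by degrees is used in~\cite{CGM}. The closest precedent for our formula is the reduction of Mader's problem to linear matroid parity, where terminals receive vectors in a plane; see \cite{Lov80} and \cite[Chapter 73]{Sch03}. The Euler condition lets us use four dimensions instead of two.

\paragraph{Notation.}
The degree of a rational function in $\tau$ is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$. For a polynomial in further variables, $\deg$ is the largest degree of a coefficient. By Gauss's lemma it is additive on products. We use the alternating form
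\[
\omega(p,q)=p_1q_2-p_2q_1+p_3q_4-p_4q_3 .
\]
The optimal values of the two problems are ${\rm MFP}^*(c)$ and ${\rm IMFP}^*(c)$. The degree of a node $v$ in a multigraph is $d_G(v)$. A problem is \emph{tractable} if a randomized polynomial time algorithm finds an optimal solution with probability at least $2/3$. Our algorithms output only integral multiflows that respect the capacities, so repetition reduces the error and the decision versions are in RP.

\section{Determinantal formula}\label{sec:det}
A \emph{leaf graph} is a multigraph, with loops allowed, in which every node has degree one or four and every component contains a leaf. Each edge consists of two half-edges. A \emph{transition system} $T$ divides the four half-edges at each node of degree four into two pairs. It decomposes the edges into closed trails and trails joining two leaves. The latter define a perfect matching $M(T)$ of the leaves. A closed trail meets another trail at some node, and changing the pairing there merges the two. Hence:
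\begin{equation}\label{eq:noclosed}
\text{every $M(T)$ arises from a transition system without closed trails.}
\end{equation}

Fix a number field $k$ containing $i=\sqrt{-1}$. Given a vector $p^a\in k(\tau)^4$ for each leaf $a$, we wish to maximize
\[
w(T)=\sum_{ab\in M(T)}\deg\omega(p^a,p^b).
\]

\subsection{Preliminary: Lagrangian subspaces}
Let $F$ be any field containing $k$.

\paragraph{A. Parity.}
In a nondegenerate quadratic space of dimension $2m$, a \emph{Lagrangian} is an $m$-dimensional subspace on which the form vanishes. Any three Lagrangians $L,L',R$ satisfy
\begin{equation}\label{eq:parity}
\dim(L\cap R)-\dim(L'\cap R)\equiv\dim L/(L\cap L')\pmod 2 .
\end{equation}
This is the classical division of Lagrangians into two families~\cite[Chapter III]{Chev}. We also use a consequence of the Smith normal form. If a square matrix over a discrete valuation ring has corank at least two modulo the prime element, then the square of that element divides its determinant.

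\paragraph{B. Lagrangians for leaves.}
Let $V=F^4$ have the standard basis $u_1,\dots,u_4$. On $\bigwedge^2V$ consider the Klein form
\[
Q(X)=X_{12}X_{34}-X_{13}X_{24}+X_{14}X_{23}.
\]
Put $\Omega=u_1\wedge u_2+u_3\wedge u_4$ and $U=\{X\mid X_{12}+X_{34}=0\}$, so that $\dim U=5$. Each $X$ is uniquely $x+y\Omega$ with $x\in U$ and $y\in F$, and then $Q(X)=Q(x)+y^2$. Note that $p\wedge q\in U$ if and only if $\omega(p,q)=0$.

For $p\neq0$ the subspace $W(p)=p\wedge V$ is a Lagrangian. If $p,q$ are independent, then $W(p)\cap W(q)$ is the line spanned by $p\wedge q$. If $p_1\ne0$, then $W(p)$ is defined by the three equations
\begin{equation}\label{eq:leaf}
p_1X_{jl}-p_jX_{1l}+p_lX_{1j}=0\qquad(2\le j<l\le4).
\end{equation}
If $p_1=0$, these equations are linearly dependent.

\paragraph{C. Lagrangians for nodes.}
For $\alpha=(\alpha_1,\alpha_2)\ne0$, let $L(\alpha)\subseteq F^4$ be defined by
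\begin{equation}\label{eq:node}
\alpha_2(\xi_1+i\xi_2)=\alpha_1(\xi_3+i\xi_4),\qquad
\alpha_1(\xi_1-i\xi_2)=-\alpha_2(\xi_3-i\xi_4).
\end{equation}
This is a Lagrangian for $\xi_1^2+\dots+\xi_4^2$, and $L(\alpha)\cap L(\alpha')=0$ unless $\alpha,\alpha'$ are proportional. The following six pairwise nonproportional points are called \emph{special}.
\[
\begin{array}{c|c|c}
\alpha & L(\alpha) & \text{pairing}\\ \hline
(0,1),\ (1,0) & \xi_2=\pm i\xi_1,\ \ \xi_3=\pm i\xi_4 & 12\,|\,34\\
(i,1),\ (-i,1) & \xi_1=\pm i\xi_3,\ \ \xi_2=\pm i\xi_4 & 13\,|\,24\\
(1,1),\ (-1,1) & \xi_1=\pm i\xi_4,\ \ \xi_3=\pm i\xi_2 & 14\,|\,23
\end{array}
\]
In each row the upper signs belong to the first point and the lower signs to the second.

\subsection{The formula}
Consider a leaf graph with $n$ nodes of degree four and $N$ leaves. Order the half-edges of each edge and those at each node. To each edge $e$ assign unknowns $x_e\in U$ and $y_e\in F$. On its half-edges $h,h'$ put
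\begin{equation}\label{eq:edge}
(x_h,y_h)=(x_e,y_e),\qquad (x_{h'},y_{h'})=(ix_e,-iy_e).
\end{equation}
To each node $v$ of degree four assign two pairs of parameters $\alpha^v,\beta^v$. Impose the following equations.
\begin{itemize}
\item At a node $v$ of degree four, the four vectors $x_h$ satisfy \eqref{eq:node} with parameter $\alpha^v$. These are ten scalar equations. The four scalars $y_h$ satisfy \eqref{eq:node} with parameter $\beta^v$. These are two more.
\item At a leaf $a$ with half-edge $h$, the element $x_h+y_h\Omega$ satisfies \eqref{eq:leaf} with $p=p^a$.
\end{itemize}
There are $12n+3N$ equations and $6(4n+N)/2=12n+3N$ unknowns. Let $A$ be the coefficient matrix, with respect to a fixed rational basis of $U$, and put $\Delta=\det A$. This is a polynomial in $\alpha,\beta,p$. It is homogeneous of degree ten in each $\alpha^v$ and of degree three in each $p^a$.

\begin{Thm}\label{thm:det}
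Let $p^a\in k(\tau)^4$ with $p^a_1\ne0$ for all leaves $a$, and let $\alpha,\beta$ be indeterminates. Then
\[
\deg\Delta=\sum_a\deg p^a_1+2\max_Tw(T).
\]
\end{Thm}

The proof rests on two lemmas, which are proved at the end of this subsection. A choice of special points for all $\alpha^v$ determines a transition system through the table above.

\begin{Lem}\label{lem:special}
Substitute special points for all $\alpha^v$, and let $T$ be the corresponding transition system. Then, as polynomials in $\beta$ and $p$,
\[
\Delta=\gamma(\beta)\prod_ap^a_1\prod_{ab\in M(T)}\omega(p^a,p^b)^2
\]
for some $\gamma\in k[\beta]$. If $T$ has no closed trail, then $\gamma\ne0$.
\end{Lem}

\begin{Lem}\label{lem:six}
In the setting of Theorem~\ref{thm:det}, one can substitute special points for all $\alpha^v$ without changing $\deg\Delta$.
\end{Lem}

Given these lemmas, the theorem follows quickly. Substituting constants cannot increase the degree. By \eqref{eq:noclosed}, some maximizer $T$ has no closed trail, so Lemma~\ref{lem:special} gives the inequality $\ge$. Applying Lemma~\ref{lem:special} to the substitution of Lemma~\ref{lem:six} gives the inequality $\le$.

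\begin{Cor}\label{cor:alg}
For nonzero vectors $p^a\in k[\tau]^4$, given by their lists of coefficients, maximizing $w(T)$ is tractable.
\end{Cor}
\begin{proof}
Any nonzero rational vector is the first row of a rational matrix preserving $\omega$. Taking the row $(1,\lambda,\lambda^2,\lambda^3)$ for a suitable $\lambda\in\{0,\dots,3N\}$, we may assume $p^a_1\ne0$ for all $a$.

Set the second coordinates of all $\alpha^v,\beta^v$ to one. By homogeneity, the leading coefficient of $\Delta$ in $\tau$ remains a nonzero polynomial of degree at most $12n$, unless $\Delta=0$. Choose the first coordinates independently from $\{1,\dots,R\}$. By the Schwartz--Zippel lemma, $\deg\Delta$ is preserved with probability at least $1-12n/R$. The resulting determinant over $k[\tau]$ can be computed in polynomial time, and Theorem~\ref{thm:det} gives the optimal value.

To find $T$, process the nodes one at a time. For each of the three pairings, remove the node, join its edges accordingly, and discard components without leaves. Keep a pairing for which the optimal value is largest. Take $R$ large enough that all the evaluations are correct with high probability.
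\end{proof}

\paragraph{Parity of the corank.}
Call values of $\alpha,\beta,p$ in an extension field of $k$ \emph{admissible} if all $\alpha^v$, $\beta^v$ and $p^a_1$ are nonzero. Both lemmas use the following property:
\begin{equation}\label{eq:even}
\text{the corank of $A$ is even at all admissible values.}
\end{equation}

We first exhibit values at which $A$ is nonsingular. Let $T$ have no closed trail. For each $v$, let $\alpha^v$ and $\beta^v$ be the two special points of the pairing of $T$ at $v$, in either order. For each $ab\in M(T)$, put $p^a=u_1$ and $p^b=u_1+u_2$.

Follow a trail with $r$ edges from $a$ to $b$. Each edge and each passage through a node multiplies $x$ by $\pm i$ and multiplies $y$ by the opposite factor. There are $2r-1$ such steps, an odd number. So if a solution has the value $X=x+y\Omega$ at $a$, its value at $b$ is a nonzero multiple of $x-y\Omega$. Since $X\in W(u_1)$, we can write $X=u_1\wedge(\lambda_2u_2+\lambda_3u_3+\lambda_4u_4)$. Then $2y=\lambda_2$, and
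\[
x-y\Omega=-\lambda_2\,u_3\wedge u_4+\lambda_3\,u_1\wedge u_3+\lambda_4\,u_1\wedge u_4 .
\]
The equations \eqref{eq:leaf} for $p^b$ force $\lambda_2=\lambda_3=\lambda_4=0$. The solution therefore vanishes on every trail, and $A$ is nonsingular.

Now take one copy of $(\bigwedge^2V,Q)$ for each half-edge and form their orthogonal sum. The vectors given by \eqref{eq:edge} form a Lagrangian $\mathcal R$. At admissible values, the equations at the nodes and leaves define a Lagrangian $\mathcal L$, by B and C above. The kernel of $A$ is isomorphic to $\mathcal L\cap\mathcal R$. Changing one $\alpha^v$ replaces $\mathcal L$ by a Lagrangian $\mathcal L'$ with $\dim\mathcal L/(\mathcal L\cap\mathcal L')\in\{0,10\}$. Changing one $\beta^v$ or one $p^a$ gives $0$ or $2$ instead. By \eqref{eq:parity} the parity of the corank never changes. This proves \eqref{eq:even}.

\paragraph{Proof of Lemma~\ref{lem:special}.}
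The three rows at a leaf $a$ are dependent when $p^a_1=0$, so $p^a_1$ divides $\Delta$.

Let $ab\in M(T)$. The polynomial $\omega(p^a,p^b)$ is irreducible. The generic point of its zero set is admissible, and there $p^a\wedge p^b$ is a nonzero element of $U$ lying in both $W(p^a)$ and $W(p^b)$. Put $x=p^a\wedge p^b$ at $a$, and propagate it along the trail with the prescribed factors $\pm i$. Put $x=0$ off this trail and $y=0$ everywhere. This is a nonzero solution. By \eqref{eq:even} the corank is at least two, so $\omega(p^a,p^b)^2$ divides $\Delta$.

These factors are pairwise coprime, and their product has degree three in each $p^a$. The quotient $\gamma$ is therefore independent of $p$. If $T$ has no closed trail, the nonsingular values constructed above show that $\gamma\ne0$. \qed

\paragraph{Proof of Lemma~\ref{lem:six}.}
We may assume $\Delta\ne0$, and we substitute at one node $v$ at a time. Let $F$ be the field generated over $k(\tau)$ by the remaining indeterminates other than $\alpha^v$. The function $-\deg$ is a valuation on $F$. Extend it to the algebraic closure $\overline F$.

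The current determinant is a nonzero binary form of degree ten in $\alpha^v$, and it splits into linear factors over $\overline F$. At each of its projective zeros the matrix has corank at least two, by \eqref{eq:even}. Every zero is therefore multiple, and there are at most five linear factors up to proportionality.

Consider one factor $\ell=\rho\alpha^v_1+\sigma\alpha^v_2$. Its value at any special point has degree at most $\deg\ell=\max\{\deg\rho,\deg\sigma\}$. The inequality is strict at no more than one special point, because $\rho$ and $\sigma$ are $k$-linear combinations of the values at any two of them. There are six special points, so at one of them no factor loses degree. Since degrees add on products, substituting this point preserves $\deg\Delta$. \qed

\section{Tractability}\label{sec:tract}
This section proves our main algorithmic result.

\begin{Thm}\label{thm:main}
\begin{itemize}
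\item[{\rm(1)}] For every fixed liftable weight $\mu$, the problem $\mu$-IMFP is tractable.
\item[{\rm(2)}] Suppose that nonzero vectors $q^s\in\ZZ^4$ $(s\in S)$ are given, and let $H$ have the edges $st$ with $\omega(q^s,q^t)\ne0$. Then $\mu_H$-IMFP is tractable, with $S$ and the vectors part of the input.
\end{itemize}
\end{Thm}

Part (2) covers the disjoint union of any two complete multipartite graphs, and in particular $K_n+K_r$. Assign $(1,j,0,0)$ to the $j$th part of the first graph and $(0,0,1,j)$ to the $j$th part of the second.

Section~\ref{subsec:prelim} collects what we need about the relaxation. Section~\ref{subsec:small} proves the theorem for small capacities, and Section~\ref{subsec:large} removes that restriction. Section~\ref{subsec:class} derives the classifications.

\subsection{Preliminary: tight spans and fractionality}\label{subsec:prelim}
The \emph{tight span} $T_\mu$ is the set of minimal points of the polyhedron
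\[
\{\pi\in\RR^S\mid\pi(s)+\pi(t)\ge\mu(s,t)\ \ (s,t\in S)\},
\]
where $s=t$ is allowed. It is a union of faces.

\begin{Lem}\label{lem:dim}
If $\dim T_\mu\ge3$, then there are six terminals, a perfect matching $M$ on them, and positive numbers $\pi(u)$ with the following property. For distinct $u,v$ among the six, $\mu(u,v)\le\pi(u)+\pi(v)$, with equality exactly when $uv\in M$.
\end{Lem}
\begin{proof}
Take $\pi$ in the relative interior of a face of $T_\mu$ of dimension at least three. Form the graph of tight inequalities, which has a loop at $s$ when $\pi(s)=0$. By minimality it has no isolated node. The dimension of the face is the dimension of the solution space of the tight homogeneous equations, which is the number of bipartite components. Choose one edge from each of three bipartite components.
\end{proof}

If $\mu$ is liftable, all $6\times6$ principal Pfaffians of $B$ vanish. Their terms correspond to perfect matchings, and a unique term of largest degree could not cancel. So every six terminals have at least two maximum weight perfect matchings. In Lemma~\ref{lem:dim}, $M$ is the unique maximum. Consequently
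\begin{equation}\label{eq:dim2}
\text{a liftable weight has }\dim T_\mu\le2 .
\end{equation}

We use the following theorem, in the form obtained by doubling capacities from its $1/12$-integral Eulerian version.

\begin{Thm}[Hirai~\cite{Hir14}]\label{thm:hirai}
If $\dim T_\mu\le2$, then $\mu$-MFP has a $1/24$-integral optimal multiflow in every network.
\end{Thm}

Linear programming duality gives ${\rm MFP}^*(c)=\min\langle c,\ell\rangle$ over the vertices $\ell$ of
\[
\mathcal D=\{\ell\in\RR_+^{EG}\mid\ell(P)\ge\mu(P)\text{ for all $S$-paths }P\}.
\]
The coordinates of a vertex are at most $\bar\mu:=\max\{1,\max\mu\}$. If $\dim T_\mu\le2$, then Theorem~\ref{thm:hirai} and the Edmonds--Giles criterion \cite[Section 22.1]{Sch86} show that all vertices of $\mathcal D$ are $1/24$-integral.

Finally, consider an inner Eulerian multigraph with unit capacities. The edges left unused by a set of edge-disjoint $S$-paths have even degree at every nonterminal node. So the set can be \emph{completed} to a decomposition of all edges into $S$-paths and cycles, and its value does not decrease. After completion, the number $n_s$ of paths ending at $s$ satisfies
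\begin{equation}\label{eq:complete}
n_s\le d_G(s),\qquad n_s\equiv d_G(s)\pmod2 .
\end{equation}

\subsection{Proof (small capacities)}\label{subsec:small}
We first allow time polynomial in $\sum_ec(e)$, and replace each edge $e$ by $c(e)$ parallel edges.

A node of even degree $2r>0$ can be simulated by nodes of degree four. Extend its edges as $2r$ wires through a sorting network with $O(r^2)$ comparators, each regarded as a node of degree four. Join the far ends of the wires in consecutive pairs. A comparator can either keep or exchange its two wires, so every pairing of the $2r$ edges is induced by a transition system. Conversely, every transition system induces some pairing of these edges. After this replacement we discard components without leaves.

(1). Choose $k$ to contain $i$ and the coefficients of $B$. Since $B$ is skew-symmetric of rank at most four, there are vectors $p^s\in k(\tau)^4$ with $B_{st}=\omega(p^s,p^t)$. Enumerate all vectors $(n_s)$ of nonnegative integers satisfying \eqref{eq:complete}. There are polynomially many, since $S$ is fixed. For each, attach $n_s$ new leaves carrying $p^s$ to the terminal $s$. All original nodes now have even degree, and the replacement above gives a leaf graph.

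Two leaves at the same terminal have $\omega=0$. So a transition system of finite weight yields edge-disjoint trails between distinct terminals. They contain $S$-paths of total value $w(T)/\kappa$. Conversely, a completed optimal multiflow gives a transition system of weight $\kappa\,{\rm IMFP}^*(c)$ for its own vector $(n_s)$. It therefore suffices to apply Corollary~\ref{cor:alg} to each leaf graph and keep the best answer. To make the entries polynomial, multiply all vectors by a common denominator. This adds a known constant to $w$.

(2). Attach $d_G(s)$ leaves to each terminal $s$. Give a leaf $a$ at $s$ the vector
\[
p^a=\tau q^s+\tau^{-1}g^a .
\]
Choose the $g^a\in\ZZ^4$ so that $\omega(q^s,g^b)+\omega(g^a,q^t)\ne0$ for any distinct leaves $a$ at $s$ and $b$ at $t$. They can be chosen one at a time from $\{0,\dots,N\}^4$, since each earlier leaf excludes only an affine hyperplane. Then $\deg\omega(p^a,p^b)$ is $2$ if $st$ is an edge of $H$, and $0$ otherwise, including the case $s=t$.

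The weight of a transition system is thus twice the number of its trails that join adjacent terminals of $H$. A completed multiflow gives a transition system, because the $d_G(s)-n_s$ unused leaves at $s$ can be paired with each other. Corollary~\ref{cor:alg} now applies without enumeration. The same construction with one vector per terminal shows that $\mu_H$ is liftable, with $\kappa=2$.

\subsection{Proof (general capacities)}\label{subsec:large}
We fix most of a fractional optimum and solve the remainder exactly. Pap~\cite{Pap} used this strategy for Mader's problem. Here its validity follows from \eqref{eq:dim2} and Theorem~\ref{thm:hirai}.

Let $m=|EG|$, and put
\[
D=|S|^2m,\qquad R=23(D+1),\qquad \Theta=24mR\bar\mu .
\]
By decomposing the flow of each terminal pair separately, we may assume that an optimal multiflow, fractional or integral, uses at most $D$ distinct paths. Compute such a fractional optimum $f$ by linear programming. Let $g(P)$ be the largest multiple of $24$ not exceeding $\max\{f(P)-\Theta,0\}$, and put $c'=c-\load(g)$. The network with capacity $c'$ is again inner Eulerian.

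\begin{Lem}\label{lem:prox}
${\rm IMFP}^*(c)={\rm IMFP}^*(c')+\val(g)$.
\end{Lem}
\begin{proof}
The inequality $\ge$ is clear. Take an integral optimum $f^*$ for $c$ with at most $D$ distinct paths. Write $f^*=f_0+24f_1$, where $f_0,f_1$ are nonnegative and integral and $f_0\le23$. Let $c_0$ be $\load(f_0)$ plus the residue of $c-\load(f^*)$ modulo $24$. Then $0\le c_0\le R$, the vector $c-c_0$ is divisible by $24$, and $\load(24f_1)\le c-c_0$.

Put $c''=c'-c_0$, which is also divisible by $24$. If an edge $e$ lies on a path with $g(P)>0$, then $c'(e)\ge f(P)-g(P)\ge\Theta\ge R$. Otherwise $c'(e)=c(e)\ge c_0(e)$. Hence $c''\ge0$. We claim that every vertex $\ell$ of $\mathcal D$ satisfies
\begin{equation}\label{eq:claim}
\langle c'',\ell\rangle\ge\val(f^*)-\val(f_0)-\val(g).
\end{equation}
If $\ell(P)=\mu(P)$ for all $P$ with $g(P)>0$, then
\[
\langle c'',\ell\rangle=\langle c-c_0,\ell\rangle-\val(g)\ge\val(24f_1)-\val(g),
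\]
which is \eqref{eq:claim}. Otherwise some $P$ has $f(P)-g(P)\ge\Theta$ and $\ell(P)\ge\mu(P)+1/24$. Then
\[
\langle c',\ell\rangle\ge\sum_P(f(P)-g(P))\,\ell(P)\ge\val(f)-\val(g)+\Theta/24 .
\]
Since $\langle c_0,\ell\rangle\le mR\bar\mu=\Theta/24$ and $\val(f)\ge\val(f^*)$, we again obtain \eqref{eq:claim}.

Thus ${\rm MFP}^*(c'')$ is at least the right-hand side of \eqref{eq:claim}. Theorem~\ref{thm:hirai}, applied to $c''/24$, shows that an integral multiflow attains ${\rm MFP}^*(c'')$. Adding $f_0$ gives an integral multiflow for $c'$ of value at least $\val(f^*)-\val(g)$.
\end{proof}

We have ${\rm MFP}^*(c')\le\val(f)-\val(g)\le C$, where $C=D(\Theta+24)\bar\mu$. After paths of weight zero are dropped, an integral optimum for $c'$ has load at most $C$ on every edge. So each capacity above $C+1$ can be replaced by $C$ or $C+1$, keeping its parity. The capacities are now polynomially bounded. Solve this instance by Section~\ref{subsec:small} and add $g$. This completes the proof of Theorem~\ref{thm:main}.

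\subsection{Classifications}\label{subsec:class}
\paragraph{Demand graphs.}
Fix a simple graph $H$. An instance of the \emph{Eulerian demand problem} consists of a network with terminal set $VH$ and demands $d:EH\to\ZZ_+$. At every node, the incident capacities and demands must have an even sum. The task is to find an integral multiflow carrying $d(st)$ between $s$ and $t$ for each $st\in EH$, or to report that none exists.

\begin{Thm}\label{thm:demand}
The Eulerian demand problem for $H$ is solvable in randomized polynomial time if $H$ has no three disjoint edges. Otherwise it is NP-hard.
\end{Thm}
\begin{proof}
The hardness is due to Vygen~\cite{Vyg}; see also Lemma~\ref{lem:sat}. Suppose that $H$ has no three disjoint edges, and ignore isolated nodes. By the Tutte--Berge formula, either $H$ has at most five nodes, or it is a subgraph of a union of two stars, of a union of a star and a triangle, or of $K_3+K_3$. In the first three cases an integral solution exists whenever a fractional one does, and it can be found in polynomial time; see \cite{Kar87} and \cite[Chapter 72]{Sch03}.

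Let $H=K_3+K_3$. Attach a new terminal $s'$ to each $s$ by an edge of capacity $\sum_td(st)$, and regard $s$ as a nonterminal node. The network is inner Eulerian. Use $K_3+K_3$ as the commodity graph on the new terminals. A multiflow along its edges has value at most $\sum_{st\in EH}d(st)$, with equality exactly when it saturates all the new edges. In a triangle, the amounts ending at the three corners determine the amounts between the three pairs. So equality holds exactly when the demands are met. Apply Theorem~\ref{thm:main}~(2).
\end{proof}

\paragraph{Liftable weights.}
The following conditions are easy to check.

\begin{Prop}\label{prop:lift}
A weight $\mu$ is liftable in each of the following cases.
\begin{itemize}
\item[{\rm(1)}] $|S|\le5$.
\item[{\rm(2)}] $|S|=6$, and the maximum weight perfect matching on $S$ is not unique.
\item[{\rm(3)}] $\mu$ is the pointwise maximum of two rational tree metrics.
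\end{itemize}
\end{Prop}
\begin{proof}
(1). A skew-symmetric matrix of order at most five has rank at most four.

(2). Let $\nu$ be the maximum weight. Choose a pair $st$ that belongs to one optimal matching but not to another. For the other pairs put $B_{uv}=b_{uv}\tau^{\mu(u,v)}$, with generic rational coefficients. Write $\operatorname{Pf}B=B_{st}P_1+P_0$, where $P_0,P_1$ do not involve $B_{st}$. Then $\deg P_1=\nu-\mu(s,t)$ and $\deg P_0=\nu$. Setting $B_{st}=-P_0/P_1$ gives the required degree and makes the Pfaffian zero.

(3). A tree metric has a lift of rank two, as in Speyer and Sturmfels~\cite{SS}. Explicitly, scale it so that the tree has integer edge lengths, and make the terminals distinct leaves by adding edges of length zero. Root the tree, and let $h$ denote depth. Put $a_s=\sum b_{xy}\tau^{-2h(x)}$, where the sum runs over the edges $xy$ on the path from the root to $s$, with $x$ the parent of $y$, and the $b_{xy}$ are generic. Then $\tau^{h(s)+h(t)}(a_s-a_t)$ is the desired lift. A generic linear combination of two such matrices, formed with a common scaling, has rank at most four and lifts the maximum.
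\end{proof}

Together with Theorem~\ref{thm:hard} below, this gives two more complete classifications.

\begin{Thm}\label{thm:class}
\begin{itemize}
\item[{\rm(1)}] Let $\mu$ be a metric or a 0-1 weight on six terminals. Then $\mu$-IMFP is NP-hard if the maximum weight perfect matching is unique, and is tractable otherwise.
\item[{\rm(2)}] Let $H$ be disconnected and have no isolated node. Then $\mu_H$-IMFP is tractable if $H$ is the disjoint union of two complete multipartite graphs, and is NP-hard otherwise.
\end{itemize}
\end{Thm}
\begin{proof}
Part (1) combines Proposition~\ref{prop:lift}~(2) with Theorems~\ref{thm:main} and~\ref{thm:hard}. The tractable half of (2) was noted after Theorem~\ref{thm:main}.

If $H$ has at least three components, it has three disjoint edges forming an induced subgraph. Otherwise, suppose that one component is not complete multipartite. It contains an edge $uv$ and a node $z$ adjacent to neither end. By connectivity we may take $z$ at distance two from $\{u,v\}$, through a node $x$. The subgraph induced by $u,v,x,z$ has a unique perfect matching. Add the two ends of an edge of the other component. In both cases we have six terminals to which Theorem~\ref{thm:hard}~(2) applies.
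\end{proof}

\section{NP-hardness}\label{sec:hard}
We saw in Section~\ref{subsec:prelim} that for a liftable weight no six terminals have a unique maximum weight perfect matching. For metrics and commodity graphs, tractability also requires this condition, unless NP $=$ RP.

\begin{Thm}\label{thm:hard}
The problem $\mu$-IMFP is NP-hard, even for multigraphs with unit capacities, in each of the following cases.
\begin{itemize}
\item[{\rm(1)}] $\dim T_\mu\ge3$.
\item[{\rm(2)}] $\mu$ is a metric or a 0-1 weight, and some six terminals have a unique maximum weight perfect matching.
\end{itemize}
\end{Thm}

Part (1) is the weighted form of the observation of Ilani and Barsky. Part (2) reaches weights of bounded fractionality. For example, let $H$ consist of two triangles joined by one edge. It has a unique perfect matching, so $\mu_H$-IMFP is NP-hard. Its maximal stable sets are eight of the nine edges of $K_{3,3}$. Three of these that pairwise intersect share a node, so Karzanov's condition holds. Deleting the joining edge gives the tractable graph $K_3+K_3$.

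\subsection{Preliminary: three commodities, one of demand one}
The next lemma combines a construction of Even, Itai and Shamir~\cite{EIS} with Vygen's Eulerian completion~\cite{Vyg}. We include the proof because we need one demand to equal one.

\begin{Lem}\label{lem:sat}
The following problem is NP-complete. We are given an inner Eulerian multigraph with terminals $s_j,t_j$ of degree $d_j$ $(j=1,2,3)$, where $d_1=1$. Decide whether it contains $d_j$ paths from $s_j$ to $t_j$ for $j=1,2,3$, all edge-disjoint.
\end{Lem}
\begin{proof}
Take a CNF formula with $n$ variables and $d_2$ clauses. Create nodes $o_0,\dots,o_n$ and arcs $s_1o_0$ and $o_nt_1$. For each of the two literals of the $j$th variable, create a directed path from $o_{j-1}$ to $o_j$. On it reserve one arc for each clause containing the literal. The reserved arcs are node-disjoint from each other and from the nodes $o_j$.

Join $s_2$ to a new node $\sigma$ by $d_2$ parallel arcs. Add an arc from $\sigma$ to the tail of every reserved arc, and an arc from its head to a node representing its clause. Add one arc from each clause node to $t_2$. This digraph is acyclic.

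A directed $s_1$--$t_1$ path chooses one literal of each variable, which we declare false. A directed path reaches a clause node only through an arc reserved for that clause. So there are $d_2$ further arc-disjoint paths from $s_2$ to $t_2$ exactly when every clause has a true literal.

Balance the nonterminal nodes by adding arcs from $s_3$ and arcs to $t_3$. The same number $d_3$ of each kind is needed, and the digraph stays acyclic. After directed paths for the first two commodities are removed, the remaining arcs form $d_3$ paths from $s_3$ to $t_3$.

Now forget the directions, and suppose that the required undirected paths exist. Orient them from $s_j$ to $t_j$. The unused edges have even degree everywhere, so we can orient them along cycles. This orientation has the same outdegree minus indegree at each node as the original one. The reversed arcs thus form a balanced subgraph of an acyclic digraph, so there are none. Hence the paths are directed, and the formula is satisfiable.
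\end{proof}

For six terminals $s_j,t_j$ $(j=1,2,3)$, put $M=\{s_1t_1,s_2t_2,s_3t_3\}$. Let $\delta(u,v)=1$ if exactly one of $u,v$ lies in $\{s_1,s_2,t_2\}$, and $\delta(u,v)=0$ otherwise. A \emph{certificate} consists of real numbers $\pi(u)$ and $\zeta\ge0$ such that
\begin{equation}\label{eq:cert}
\mu(u,v)\le\pi(u)+\pi(v)-\zeta\,\delta(u,v)
\end{equation}
for distinct $u,v$ among the six, with equality exactly when $uv\in M$. It is \emph{positive} if $\pi>0$ on $s_2,t_2,s_3,t_3$.

\begin{Lem}\label{lem:cert}
If some six terminals have a positive certificate, then $\mu$-IMFP is NP-hard.
\end{Lem}
\begin{proof}
Use the graph of Lemma~\ref{lem:sat}, leaving all other terminals isolated. Consider a completed integral multiflow. By \eqref{eq:complete}, $n_{s_1}=n_{t_1}=1$, and $n_{s_1}+n_{s_2}+n_{t_2}$ is odd. So at least one path has $\delta=1$ on its pair of ends. By \eqref{eq:cert}, the value is at most
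\[
\sum_u\pi(u)n_u-\zeta\ \le\ \sum_u\pi(u)d_G(u)-\zeta\ =\ \sum_{j=1}^3d_j\,\mu(s_j,t_j).
\]
The value equals the last sum exactly when every path joins a pair of $M$ and $n_u=d_G(u)$ for all six terminals. This is the condition in Lemma~\ref{lem:sat}.
\end{proof}

Lemma~\ref{lem:dim} supplies a positive certificate with $\zeta=0$, which proves Theorem~\ref{thm:hard}~(1).

For (2), let $M$ be the unique optimal matching on six terminals. Increase the weights of the pairs outside $M$ slightly, so that $M$ stays optimal. By Edmonds' theorem, the minimum or maximum weight perfect matching problem has an optimal dual solution supported on a laminar family of odd sets \cite[Chapters 25 and 26]{Sch03}. Sets of size one or five can be absorbed into the node variables. On six points, the triples of a laminar family define at most one cut. If its dual variable is positive, exactly one pair of $M$ crosses it. After naming the terminals suitably, we obtain a certificate $(\pi,\zeta)$ for the original weight. It remains to make the certificate positive.

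\subsection{Proof (metric case)}
Suppose that $\pi(u)\le0$, where $uu'$ is $s_2t_2$ or $s_3t_3$. First, $\mu(u,u')>0$. Otherwise the triangle inequality would give $\mu(u,v)+\mu(u',v')\ge\mu(v,v')$ for another pair $vv'\in M$, contradicting uniqueness.

For each of the other four terminals $v$ we have $\delta(u,v)=\delta(u',v)$. Hence
\[
\mu(u',v)\le\mu(u,u')+\mu(u,v)<\mu(u,u')+\pi(v)-\zeta\,\delta(u',v).
\]
So for small $\eta>0$ we may replace $\pi(u),\pi(u')$ by $\eta$ and $\mu(u,u')-\eta$, and we still have a certificate. Treating the two pairs in turn gives a positive one.

\subsection{Proof (0-1 case)}
Suppose first that all three pairs of $M$ have weight one. The choice $\pi=1/2$, $\zeta=0$ satisfies \eqref{eq:cert}, with equality on $M$ and possibly elsewhere. For small $\eta>0$, the convex combination $((1-\eta)/2+\eta\pi,\ \eta\zeta)$ with our certificate $(\pi,\zeta)$ is a positive certificate.

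Otherwise $M$ has a pair of weight zero, which we now name $s_1t_1$. There is only one such pair, since exchanging partners between two of them would not decrease the weight. Both $s_1$ and $t_1$ have weight zero to each of the other four terminals, since otherwise a similar exchange would contradict uniqueness.

Apply the duality argument to those four terminals alone. Every odd set there is a singleton or the complement of one, so we obtain node variables $\pi$ that are tight exactly on $s_2t_2$ and $s_3t_3$. As above, a convex combination with the constant $1/2$ makes them positive. Setting $\pi(s_1)=\pi(t_1)=\zeta=0$ gives a positive certificate. Lemma~\ref{lem:cert} completes the proof of Theorem~\ref{thm:hard}.

\begin{thebibliography}{99}
\bibitem{CGM} P. M. Camerini, G. Galbiati and F. Maffioli, Random pseudo-polynomial algorithms for exact matroid problems, \emph{J. Algorithms} 13 (1992), 258--273.
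\bibitem{Che} B. V. Cherkassky, A solution of a problem on multicommodity flows in a network, \emph{Ekonomika i Matematicheskie Metody} 13 (1977), 143--151.
\bibitem{Chev} C. Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.
\bibitem{CS} L. Crespo Ruiz and F. Santos, Multitriangulations and tropical Pfaffians, arXiv:2203.04633.
\bibitem{EIS} S. Even, A. Itai and A. Shamir, On the complexity of timetable and multicommodity flow problems, \emph{SIAM J. Comput.} 5 (1976), 691--703.
\bibitem{Hir09} H. Hirai, Tight spans of distances and the dual fractionality of undirected multiflow problems, \emph{J. Combin. Theory Ser. B} 99 (2009), 843--868.
\bibitem{Hir12} H. Hirai, Bounded fractionality of the multiflow feasibility problem for demand graph $K_3+K_3$ and related maximization problems, \emph{J. Combin. Theory Ser. B} 102 (2012), 875--899.
\bibitem{Hir14} H. Hirai, The maximum multiflow problems with bounded fractionality, \emph{Math. Oper. Res.} 39 (2014), 60--104.
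\bibitem{HK} H. Hirai and S. Koichi, On duality and fractionality of multicommodity flows in directed networks, arXiv:1006.5520.
\bibitem{HP} H. Hirai and G. Pap, Tree metrics and edge-disjoint $S$-paths, \emph{Math. Program.} 147 (2014), 81--123.
\bibitem{Kar87} A. V. Karzanov, Half-integral five-terminus flows, \emph{Discrete Appl. Math.} 18 (1987), 263--278.
\bibitem{Kar89} A. V. Karzanov, Polyhedra related to undirected multicommodity flows, \emph{Linear Algebra Appl.} 114/115 (1989), 293--328.
\bibitem{Lom} M. Lomonosov, On return path packing, \emph{European J. Combin.} 25 (2004), 35--53.
\bibitem{Lov76} L. Lov\'asz, On some connectivity properties of Eulerian graphs, \emph{Acta Math. Acad. Sci. Hungar.} 28 (1976), 129--138.
\bibitem{Lov79} L. Lov\'asz, On determinants, matchings, and random algorithms, in \emph{Fundamentals of Computation Theory}, 1979, 565--574.
\bibitem{Lov80} L. Lov\'asz, Matroid matching and some applications, \emph{J. Combin. Theory Ser. B} 28 (1980), 208--236.
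\bibitem{Mad} W. Mader, \"Uber die Maximalzahl kantendisjunkter $A$-Wege, \emph{Arch. Math.} 30 (1978), 325--336.
\bibitem{Pap} G. Pap, Some new results on node-capacitated packing of $A$-paths, in \emph{Proc. 39th STOC}, 2007, 599--604.
\bibitem{RW} B. Rothschild and A. Whinston, On two commodity network flows, \emph{Oper. Res.} 14 (1966), 377--387.
\bibitem{Sch86} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{Sch03} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{SS} D. Speyer and B. Sturmfels, The tropical Grassmannian, \emph{Adv. Geom.} 4 (2004), 389--411.
\bibitem{Van08} N. Vanetik, On fractionality of the path packing problem, arXiv:0809.3565.
\bibitem{Van09} N. Vanetik, Path packing and a related optimization problem, \emph{J. Comb. Optim.} 17 (2009), doi:10.1007/s10878-007-9107-z.
\bibitem{Vyg} J. Vygen, NP-completeness of some edge-disjoint paths problems, \emph{Discrete Appl. Math.} 61 (1995), 83--90.
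\end{thebibliography}

\end{document}
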